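\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Universality of the higher $\Sigma$-invariants of even Artin groups]{On the universality of the higher Bieri-Neumann-Strebel-Renz invariants of even Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $n \geq 2$ the invariant $\Sigma^n(G,\Z)$ of an even Artin group $G$ of FC type can meet an open rational simplex of the character sphere in any prescribed effectively open set, and that no other sets occur. For $n \geq 3$ the same sets are realised by $\Sigma^n(G)$. Consequently $\Sigma^2(G,\Z)^c$ need not be a polyhedron, the discrete characters need not be dense in it, and there is a single Artin group for which no algorithm decides which epimorphisms onto $\Z$ have kernel of type $FP_2$.
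\end{abstract}

\maketitle

\section{Introduction}

The character sphere $S(G)$ of a finitely generated group $G$ consists of the rays $[\chi] = \R_{>0}\chi$ spanned by non-zero homomorphisms $\chi : G \to \R$. When $G$ is of type $F_n$ it contains two distinguished open subsets
$$\Sigma^n(G) \subseteq \Sigma^n(G,\Z) \subseteq S(G),$$
the homotopical and the homological invariant of Bieri, Neumann, Strebel and Renz \cite{BNS}, \cite{BR}, \cite{Re}. They decide which subgroups above $G'$ are of type $F_n$, respectively $FP_n$. We write $\Sigma^c$ for the complement of a subset $\Sigma$ of $S(G)$.

In many of the cases where the invariants are understood, the complement is a rationally defined spherical polyhedron. In dimension one this was proved by Bieri and Groves for metabelian groups \cite{BGr} and by Kielak for several classes that include the free-by-cyclic groups \cite{Ki}. Meier, Meinert and VanWyk computed all the invariants of right angled Artin groups \cite{MMV1}, extending work of Bestvina and Brady \cite{BB}, and there the complements are finite unions of rational subspheres. On the other hand, irrational isolated points occur for some groups of PL homeomorphisms \cite{BNS}.

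Let $\Gamma$ be a finite simplicial graph whose edges carry positive even labels. The even Artin group $G_\Gamma$ is generated by the vertices of $\Gamma$, with a relation $(vw)^m = (wv)^m$ for each edge $vw$ of label $2m$. We call an edge \textbf{big} if its label exceeds 2. The group and the graph are of \textbf{FC type} if no triangle has two big edges. Such groups have finite classifying spaces \cite{CD1}, \cite{CD2}, and they are poly-free and residually finite \cite{BMP}. Given a character $\chi$, a vertex $v$ is \textbf{dead} if $\chi(v)=0$, and a big edge $vw$ is \textbf{dead} if $\chi(vw)=0$.

Work on the $\Sigma$-invariants of Artin groups has been guided by the expectation that only the dead vertices and the dead edges matter. In dimension one, following \cite{MMV2}, Almeida and Kochloukova \cite{AK} predicted that $[\chi] \in \Sigma^1(G_\Gamma)$ exactly when deleting them leaves a connected dominant subgraph. Kochloukova \cite{Ko} proved this when the big edges form no closed reduced path of even length, and showed that $\Sigma^1(G_\Gamma)^c$ is a finite union of rational subspheres whenever the prediction holds. For higher dimensions Blasco-Garc\'ia, Cogolludo-Agust\'in and Mart\'inez-P\'erez \cite{BCM} introduced the \emph{strong $n$-link condition}, an acyclicity condition on certain finite complexes determined by the dead vertices and edges. They proved that for even Artin groups of FC type it implies $[\chi] \in \Sigma^n(G_\Gamma,\Z)$, and left the converse open. The condition was extended in \cite{EM} to Artin groups that satisfy the $K(\pi,1)$-conjecture. Escart\'in-Ferrer \cite{E} conjectured the converse for $n=2$. In our setting the homological part of his conjecture reads as follows.

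\medskip
{\bf The homological $\Sigma^2$-Conjecture} {\it Let $G$ be an even Artin group of FC type. Then $[\chi] \in \Sigma^2(G,\Z)$ if and only if $\chi$ satisfies the strong $2$-link condition.}

\medskip
The conjecture holds for 2-dimensional and for coherent Artin groups \cite{E}, and when one prime divides half the label of every big edge \cite{EM}. It is also known that, under the $K(\pi,1)$-conjecture, $\Sigma^n(G,\Z)$ is either empty or dense \cite{AEM}.

We prove that no description by finitely many linear conditions is possible, because in dimension at least two these invariants can be as complicated as computability allows. Call $U \subseteq \R^d_{>0}$ an \textbf{effectively open cone} if there is a recursively enumerable family $\mathcal{D}$ of finite subsets of $\Z^d$ such that
\begin{equation} \label{effective}
U = \bigcup_{D \in \mathcal{D}} \{ \lambda \in \R^d_{>0} \mid \lambda \cdot \gamma > 0 \hbox{ for all } \gamma \in D \}.
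\end{equation}
For characters $\chi_1, \ldots, \chi_d$ and $\lambda \in \R^d_{>0}$ put $\chi_\lambda = \lambda_1\chi_1 + \ldots + \lambda_d\chi_d$.

\medskip
{\bf Theorem A} {\it Let $n \geq 2$ and let $U \subseteq \R^d_{>0}$ be an effectively open cone. There are an even Artin group $G$ of FC type, with labels in $\{2,4,6\}$, and linearly independent characters $\chi_1, \ldots, \chi_d : G \to \Z$ such that for every $\lambda \in \R^d_{>0}$:

a) for $\chi_\lambda$ no vertex is dead, every big edge is dead, and $[\chi_\lambda] \in \Sigma^{n-1}(G)$;

b) $[\chi_\lambda] \in \Sigma^n(G,\Z)$ if and only if $\lambda \in U$;

c) if $n \geq 3$, then $[\chi_\lambda] \in \Sigma^n(G)$ if and only if $\lambda \in U$.}

\medskip
The proof identifies the $n$-th Novikov homology of $G$ with the module presented by a finite system of linear equations, whose coefficients are attached to the dead edges. We then construct two small labelled graphs. The equations of the first one imitate an arbitrary operator of non-archimedean norm at most one. Those of the second imitate multiplication by a scalar whose valuation is exactly $\lambda_i$. Together with Higman's embedding theorem this suffices to encode $U$. The first graph is the square of dead edges in an example from the last section of \cite{Ko}. For a universality theorem of a different kind, concerning representation varieties of Artin groups, see Kapovich and Millson \cite{KM}.

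The hypothesis on $U$ cannot be weakened, by the following easy consequence of the criterion of Bieri and Renz.

\medskip
{\bf Proposition B} {\it Let $G$ be any group of type $F_\infty$ and let $\chi_1, \ldots, \chi_d : G \to \Z$ be linearly independent. Then $\{ \lambda \in \R^d_{>0} \mid [\chi_\lambda] \in \Sigma^n(G,\Z) \}$ is an effectively open cone for every $n$.}

\medskip
So whatever a homological invariant of a group of type $F_\infty$ does on an open rational simplex is already done by $\Sigma^2(G,\Z)$ for some even Artin group of FC type. Recall that a character is discrete if its image is cyclic.

\medskip
{\bf Corollary C} {\it Let $n \geq 2$. Each of the following holds for some even Artin group $G$ of FC type.

a) $\Sigma^n(G,\Z)^c$ meets an arc of a great circle in a Cantor set. In particular it is not a spherical polyhedron, rationally defined or otherwise.

b) The classes of discrete characters that lie in $\Sigma^n(G,\Z)^c$ are not dense in it.

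c) Some $[\chi] \in \Sigma^n(G,\Z)$ does not satisfy the strong $n$-link condition. In particular the homological $\Sigma^2$-Conjecture is false.

\noindent For $n \geq 3$ the same holds with $\Sigma^n(G)$ in place of $\Sigma^n(G,\Z)$.}

\medskip
Membership in $\Sigma^1$ is undecidable when an arbitrary finite presentation is part of the input \cite{CDKV}. In the next result the group is fixed and only the character varies.

\medskip
{\bf Corollary D} {\it Let $n \geq 2$ and let $E$ be a recursively enumerable set of positive integers. There are an even Artin group $G$ of FC type and characters $\chi_1,\chi_2 : G \to \Z$ such that for every $k \geq 1$ the map $\chi_1 + k\chi_2$ is onto $\Z$, its kernel is of type $F_{n-1}$, and its kernel is of type $FP_n$ if and only if $k \in E$. For $n \geq 3$ one may replace $FP_n$ by $F_n$. In particular, for a suitable $G$ no algorithm decides which of these kernels are of type $FP_n$.}

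\medskip
In Section \ref{final} we give some examples and discuss the one higher invariant that Theorem A does not cover, the homotopical invariant $\Sigma^2(G)$.

\section{Preliminary results}

\subsection{On the $\Sigma$-invariants}

Modules are left modules unless stated otherwise. By definition $[\chi] \in \Sigma^n(G,\Z)$ if $\Z$ is of type $FP_n$ over the monoid ring of $\{ g \in G \mid \chi(g) \geq 0\}$. Of the homotopical invariants we need only the next two theorems.

\begin{theorem} \cite{BR}, \cite{Re} \label{BRthm}
Let $G$ be of type $F_n$. Then $\Sigma^1(G) = \Sigma^1(G,\Z)$, and $\Sigma^n(G) = \Sigma^2(G) \cap \Sigma^n(G,\Z)$ if $n \geq 2$. A subgroup $H \supseteq G'$ is of type $FP_n$ (resp. $F_n$) if and only if every $[\chi]$ with $\chi(H)=0$ lies in $\Sigma^n(G,\Z)$ (resp. $\Sigma^n(G)$).
\end{theorem}

The following is a special case of Meinert's inequality.

\begin{theorem} \cite{Ge}, \cite{BGe} \label{Meinert}
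Let $G_1$, $G_2$ be finitely presented and let $\chi$ be a character of $G_1 \times G_2$ that is non-zero on both factors. If $[\chi|_{G_1}] \in \Sigma^1(G_1)$ then $[\chi] \in \Sigma^2(G_1 \times G_2)$.
\end{theorem}

The Novikov ring $N = N(G,\chi)$ consists of the formal sums $\sum_{g \in G} n_g g$, $n_g \in \Z$, such that for each $s \in \R$ only finitely many $g$ have $n_g \neq 0$ and $\chi(g) \leq s$. Put $H_i(G,N) = \mathrm{Tor}_i^{\Z G}(N,\Z)$. The next criterion goes back to Sikorav \cite{Si}; see the appendix of \cite{Bi} or \cite[Theorem 5.3]{Fi}.

\begin{theorem} \label{Sikorav}
Let $G$ be of type $FP_n$. Then $[\chi] \in \Sigma^n(G,\Z)$ if and only if $H_i(G,N(G,\chi)) = 0$ for $0 \leq i \leq n$.
\end{theorem}

We call $\chi(g)$ the degree of $\pm g$, and write $N_s$ for the set of elements of $N$ supported in degrees $\geq s$. Thus $N_sN_{s'} \subseteq N_{s+s'}$. If $f \in N_s$ with $s>0$, then $1-f$ is a unit of the ring $N_0$. Hence $g-1$ is a unit of $N$ when $\chi(g) \neq 0$, and for elements $x,y$ of an $N$-module
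\begin{equation} \label{absorb}
x \in N_k y + N_s x \hbox{ with } s>0 \quad \hbox{implies} \quad x \in N_k y.
\end{equation}

\begin{lemma} \label{open}
If a matrix $C$ over $\Z G$ has a left inverse over $N(G,\chi)$, then it has one over $N(G,\psi)$ for all $\psi$ close to $\chi$.
\end{lemma}

\begin{proof}
Discarding the terms of large degree from a left inverse gives a matrix $C'$ over $\Z G$ with $C'C = 1 - B$, where $\chi$ is positive on the finitely many group elements that occur in $B$. A nearby $\psi$ is also positive on them, so $1-B$ is invertible over $N(G,\psi)$.
\end{proof}

\subsection{Modules over Novikov rings}

Let $K$ be the field of formal sums $\sum_{s \in \R} a_s t^s$ with $a_s \in \mathbb{F}_3$ that have finitely many non-zero terms below any bound. Let $\nu : K \to \R \cup \{\infty\}$ be the valuation given by the least exponent. For a set $I$ let $K\langle I \rangle$ be the space of sums $\sum_{i \in I} a_i \delta_i$, $a_i \in K$, in which for each $s$ only finitely many $i$ have $\nu(a_i) \leq s$. It is complete for $\nu(\sum a_i\delta_i) = \min \nu(a_i)$, and we call it a \textbf{$K$-space}.

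A $K$-linear map $X$ between $K$-spaces is a \textbf{contraction} if $\nu(Xx) \geq \nu(x)$ for all $x$. A contraction can be defined by sending the $\delta_i$ to arbitrary vectors of non-negative valuation. An \textbf{isometry} is a bijective contraction whose inverse is a contraction.

An action of $G$ on a $K$-space $V$ is \textbf{admissible} for $\chi$ if $t^{-\chi(g)}g$ is an isometry for every $g \in G$; it suffices to check this on generators. In that case $\sum n_g gx$ converges whenever $\sum n_g g \in N(G,\chi)$, so $V$ is an $N(G,\chi)$-module.

\subsection{On even Artin groups}

If $\Gamma_0$ is a full subgraph of $\Gamma$, then $G_{\Gamma_0}$ is a retract of $G_\Gamma$. We regard its Novikov ring as a subring of that of $G_\Gamma$. Inverting all vertices defines an automorphism of $G_\Gamma$, so all its $\Sigma$-invariants are symmetric under $\chi \mapsto -\chi$.

Let $\Gamma$ be of FC type. By \cite{CD1}, \cite{CD2} the Salvetti complex is a classifying space for $G = G_\Gamma$. The chains of its universal cover form a free resolution $\mathcal{S}(\Gamma)$ of $\Z$ over $\Z G$, with a basis element $e_\sigma$ in dimension $|\sigma|$ for each clique $\sigma$, including the empty one. Put $P_m(x) = 1 + x + \ldots + x^{m-1}$. With the usual simplicial signs the differential is
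\begin{equation} \label{salvetti}
\partial e_\sigma = \sum_{v \in \sigma} \pm\, d_{\sigma,v}\, e_{\sigma \setminus v},
\end{equation}
where $d_{\sigma,v} = (v-1)P_m(wv)$ if $\sigma$ contains a big edge $vw$ of label $2m$, and $d_{\sigma,v} = v-1$ if $v$ lies on no big edge of $\sigma$ (see also \cite{BCM}). Indeed the big edges of $\sigma$ are disjoint, the cell of $\sigma$ is a product of cells of dimension one and two, and $(v-1)P_m(wv)$ is the Fox derivative of $(vw)^m(wv)^{-m}$ with respect to $w$.

\section{Fox derivatives and systems of equations} \label{systems}

For a big edge $e = vw$ of label $2m$, with a chosen first vertex $v$, set
$$R_e = P_m(vw)(1-v).$$
A \textbf{system} on a graph $\Gamma_0$ consists of unknowns $u_1, \ldots, u_k$ and finitely many equations $f_j \ell_j = 0$. Here $\ell_j$ is a non-zero linear form in the unknowns with integer coefficients, and $f_j$ is either $1$ or $R_{e_j}$ for a big edge $e_j$ of $\Gamma_0$.

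If $N$ is a ring containing $\Z G_{\Gamma_0}$, the solutions in an $N$-module $V$ correspond to the homomorphisms to $V$ from
$$M = N^k / \textstyle\sum_j N f_j \ell_j.$$
We call the generators of $M$ the universal solution. We say that the system is \textbf{trivial over $N$} if $M=0$, that is, if it has no non-zero solution in any $N$-module. Equivalently, its matrix has a left inverse over $N$.

\begin{proposition} \label{realise}
Let $\mathcal{E}$ be a system on a graph $\Gamma_0$ of FC type and let $n \geq 2$. Then $\Gamma_0$ is a full subgraph of a graph $\Gamma$ of FC type, in which all new edges have label $2$, with the following property. If a character $\chi$ of $G = G_\Gamma$ has no dead vertices, then

a) $[\chi] \in \Sigma^{n-1}(G)$;

b) $[\chi] \in \Sigma^n(G,\Z)$ if and only if $\mathcal{E}$ is trivial over $N(G,\chi)$.
\end{proposition}

\begin{proof}
I. Let $n=2$. Form $\Gamma_1$ by joining a new vertex $o$ to all vertices of $\Gamma_0$ by edges of label 2, and let $L_1$ be the flag complex of $\Gamma_1$. Attach to $L_1$ at $o$ one circle for each unknown. For each equation attach a disc along a word in these circles whose abelianisation is $\ell_j$; if $f_j = R_{e_j}$, precede this word by the boundary of the triangle spanned by $o$ and $e_j$.

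Triangulate the result without subdividing $L_1$, and pass to the barycentric subdivision $L$ relative to $L_1$. A simplex of $L$ consists of a possibly empty simplex $\sigma$ of $L_1$ and the barycentres of a chain of simplices that contain $\sigma$ and do not lie in $L_1$. So $L$ is a flag complex and $L_1$ is a full subcomplex. Let $\Gamma$ be the 1-skeleton of $L$, with all new edges labelled 2. Every new triangle has two new edges, so $\Gamma$ is of FC type.

If $f_j = R_{e_j}$, let $\Delta_j$ be the unique triangle of the $j$-th disc that has $e_j$ as a side. No other new simplex contains a big edge. If $f_j = 1$, let $\Delta_j$ be any triangle of the $j$-th disc.

Let $N$ be any ring containing $\Z G_\Gamma$ in which $v-1$ is a unit for all vertices $v$. We claim that
\begin{equation} \label{homology}
H_0(G_\Gamma,N) = H_1(G_\Gamma,N) = 0, \qquad H_2(G_\Gamma,N) \simeq M.
\end{equation}
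The subcomplex of $N \otimes_{\Z G_\Gamma} \mathcal{S}(\Gamma)$ spanned by the cliques of $\Gamma_1$ is the mapping cone of an isomorphism, namely right multiplication of the coefficients by $o-1$. So it is acyclic, and we may compute with the quotient complex $\mathcal{C}$, which lives in dimensions $1,2,3$.

The relation $(vw)^m = (wv)^m$ of a big edge $e = vw$ gives
$$\theta_e := (v-1)P_m(wv)(w-1) = (w-1)P_m(vw)(v-1),$$
and $N\theta_e = NR_e$. For a clique $\sigma$ let $\theta_\sigma$ be the product of the $\theta_e$ over its big edges and of the $v-1$ over its remaining vertices. These factors commute, and $d_{\sigma,v}\theta_{\sigma \setminus v} = \theta_\sigma$. By (\ref{salvetti}) the rule
\begin{equation} \label{rescale}
f e_\sigma \mapsto f\theta_\sigma\, \sigma \qquad (f \in N)
\end{equation}
defines a chain map from $\mathcal{C}$ to the simplicial chain complex $C_{*-1}(L,L_1;N)$. If $\sigma$ has no big edge then $\theta_\sigma$ is a unit. So the map is bijective in dimensions 1 and 2, and in dimension 3 its image is generated by the elements $f_j\Delta_j$ and by the triangles other than the $\Delta_j$.

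Let $L^\circ$ be $L$ without the interiors of the $\Delta_j$. We obtain
$$H_1(\mathcal{C}) \simeq H_0(L,L_1;N) = 0, \qquad H_2(\mathcal{C}) \simeq H_1(L^\circ,L_1;N) / \textstyle\sum_j N f_j [\partial \Delta_j].$$
Each punctured disc collapses onto its boundary. Hence $H_1(L^\circ,L_1;N)$ is the free module on the $k$ circles and $[\partial\Delta_j] = \pm \ell_j$. This proves (\ref{homology}), and the case $n=2$ follows from Theorems \ref{BRthm} and \ref{Sikorav}.

\medskip
II. Let $n \geq 3$. Denote by $G_2$ the group constructed in part I, and define $G_{i+1} = G_i \times F(a_i,b_i)$, where the second factor is free of rank two. Then $G = G_n$ is the Artin group of a graph of the required kind. Put $N = N(G,\chi)$.

Let $\mathcal{C}_i$ be the Salvetti resolution of $G_i$ tensored with $N$. Then $\mathcal{C}_{i+1}$ is the mapping cone of the map $\mathcal{C}_i \oplus \mathcal{C}_i \to \mathcal{C}_i$ given by right multiplication of the coefficients by the units $a_i-1$ and $b_i-1$. This map is onto, with kernel isomorphic to $\mathcal{C}_i$. Therefore $H_j(G,N) \simeq H_{j-n+2}(G_2,N)$. By (\ref{homology}) this is $0$ for $j<n$ and $M$ for $j=n$. This gives b), and also $[\chi] \in \Sigma^{n-1}(G,\Z)$. Finally $[\chi|_{G_2}] \in \Sigma^1(G_2)$ by part I, so $[\chi] \in \Sigma^2(G)$ by Theorem \ref{Meinert}, and a) follows from Theorem \ref{BRthm}.
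\end{proof}

\section{Two algebraic lemmas}

In this section every vertex is declared positive or negative, and every big edge joins a positive vertex, taken as its first vertex, to a negative one. A character is \textbf{compatible} if its values on the vertices are non-zero and have these signs.

Put $\hat v = v$ if $v$ is positive and $\hat v = -v^{-1}$ if $v$ is negative. \emph{We name each vertex by the unit $\hat v$ of the group ring.} For a compatible character all these units have positive degree, and a big edge is dead exactly when its two ends have the same degree.

Consider an edge with positive end $p$, negative end $q$ and label $2m$. Its Artin relation is $(pq^{-1})^m = (q^{-1}p)^m$. With $\xi = pq^{-1}$ we have
$$R_{pq} = \begin{cases} (1-\xi)(1-p) = p(p^{-1}-q^{-1})(1-p) & \hbox{for label } 4,\\ (1-\xi+\xi^2)(1-p) & \hbox{for label } 6. \end{cases}$$
If the edge is not dead then $R_{pq}$ is a unit of the Novikov ring, since $P_m(g)(g-1) = g^m-1$. If $p$ and $q$ have degree 1 and $R_{pq}u=0$, then
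\begin{equation} \label{four}
(p^{-1}-q^{-1})u \in N_0u \quad \hbox{ for label } 4,
\end{equation}
\begin{equation} \label{six}
u \in \xi(1-\xi)u + N_1u \quad \hbox{ for label } 6.
\end{equation}

\subsection{The graph $\Lambda$}

Let $\Lambda$ be the square with positive vertices $p,p'$ and negative vertices $q,q'$, in which $pq$, $p'q$, $p'q'$ have label 4 and $pq'$ has label 6. Let $\mathcal{A}(a,b)$ be the system
$$R_{pq}(a-b) = 0, \qquad R_{p'q}b = R_{p'q'}b = R_{pq'}b = 0.$$

\begin{lemma} \label{square}
a) Let $\chi$ be a compatible character of $G_\Lambda$ and $N = N(G_\Lambda,\chi)$. There is $T \in N_0$ such that every solution of $\mathcal{A}(a,b)$ in an $N$-module satisfies $b = Ta$.

b) Let $J$ be a contraction of a $K$-space with $J^2=1$, and let $\mu > 0$. Then
$$p = t^\mu J, \qquad p' = q = q' = t^\mu$$
defines an action of $G_\Lambda$, admissible for the compatible character with values $\pm\mu$. If $Jb=-b$ and $J(a-b) = a-b$, then $(a,b)$ is a solution of $\mathcal{A}$.
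\end{lemma}

\begin{proof}
a) It suffices to treat the universal solution. If some edge is not dead, then $b=a$ or $b=0$. Otherwise we scale $\chi$ so that $p,p',q,q'$ have degree 1. Applying (\ref{four}) along the path $p,q,p',q'$ gives
$$(p^{-1}-q'^{-1})b \in N_{-1}a + N_0b.$$
So $(1-\xi)b \in N_0a + N_1b$ for $\xi = pq'^{-1}$. By (\ref{six}) we get $b \in N_0a + N_1b$, and $b \in N_0a$ by (\ref{absorb}).

b) The four operators commute, so the Artin relations hold. The elements $R_{p'q}$ and $R_{p'q'}$ act as zero, $R_{pq}$ acts as $(1-p)(1-J)$, and $R_{pq'}$ acts as $(1-p)(2-J)$. Since $K$ has characteristic 3, we have $(2-J)b=0$.
\end{proof}

\subsection{The graph $\Theta$}

Start with positive vertices $p,p',r,c,c'$ and negative vertices $q,q',r'$, and with the following edges:
\begin{itemize}
\item $pq$, $pq'$, $p'q$, $p'q'$ of label 4, and $rr'$ of label 6;
\item $cc'$, and an edge from each of $c,c'$ to each of $p,q,r,p',q',r'$, all of label 2.
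\end{itemize}
Now add seven paths with pairwise disjoint sets of new interior vertices. Each has alternating signs, all labels equal to 4, and length 3 or 4 as the signs of its ends require. The first six paths join $c$ to $p,q,r$ and $c'$ to $p',q',r'$. The seventh joins $c'$ to $p$. Call the resulting graph $\Theta^0$. The ends of a path of two big edges are never adjacent in $\Theta^0$, so it is of FC type.

Let $\Theta$ be the disjoint union of $\Theta^0$ and a copy of $\Lambda$. In this subsection $p,p',q,q'$ denote the vertices of $\Theta^0$. Let $\mathcal{B}(x,y,z)$ be the following system on $\Theta$:
\begin{enumerate}
\item[(B1)] $R_{pq}y = R_{pq'}y = 0$ and $R_{p'q}(y+z) = R_{p'q'}(y+z) = 0$;
\item[(B2)] $R_ex = R_ez = 0$ for $e = rr'$ and for all edges $e$ of the first six paths;
\item[(B3)] $R_e(y-x) = 0$ for all edges $e$ of the seventh path;
\item[(B4)] $\mathcal{A}(x,y)$ on the copy of $\Lambda$.
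\end{enumerate}
The terms of lowest degree in $y$ cancel around the square in (B1). The purpose of the other equations is to make the next term invertible.

\begin{lemma} \label{scale}
Let $\chi$ be a compatible character of $G_\Theta$ for which all big edges of $\Theta^0$ are dead. Put $\mu = \chi(p)$ and $N = N(G_\Theta,\chi)$.

a) There are $T \in N_\mu$ and $T' \in N_{-\mu}$ such that every solution of $\mathcal{B}(x,y,z)$ in an $N$-module satisfies
$$z = Tx, \qquad x = T'z, \qquad y \in N_0x.$$

b) The conclusion of a) holds for every character $\psi$ close to $\chi$, with $\mu = \psi(p)$ and $N = N(G_\Theta,\psi)$.

c) Suppose $\chi$ takes the values $\pm\mu$ on all vertices, and put $\tau = t^\mu(1-t^\mu)^{-2}$. There is an admissible action of $G_\Theta$ on the $K$-space $K\eps \oplus K\eps'$ for which $\mathcal{B}$ has a solution with $x = \eps$ and $z = \tau\eps$.
\end{lemma}

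\begin{proof}
a) The big edges connect all vertices of $\Theta^0$, so after scaling we may assume that all of them have degree 1. We work with the universal solution.

Let $f$ be an integer combination of monomials of degree $k$ in $p$, $q$, $r$, $p'$, $q'$, $r'$, $c$, $c'$ and their inverses. Let $\bar f$ be obtained from this expression by replacing $p,q,r$ by $c$ and $p',q',r'$ by $c'$. We claim that
\begin{equation} \label{bar}
fu \in \bar f u + N_{k+1}u \quad \hbox{ for } u \in \{x,z\}.
\end{equation}
Let $g$ be one of $p,q,r,p',q',r'$. By (B2) and (\ref{four}) we have $(g^{-1} - \bar g^{-1})u \in N_0u$. Since $g$ and $\bar g$ commute, multiplying by $g\bar g$ gives $(\bar g - g)u \in N_2u$. This is (\ref{bar}) for a single letter. The general case follows by induction on the length of a monomial, because $c$ and $c'$ commute with all the letters.

Put $\eta = cc'^{-1}$. By (\ref{six}) for the edge $rr'$ and by (\ref{bar}) we have $u \in \eta(1-\eta)u + N_1u$. Hence $u \in \eta^j(1-\eta)^ju + N_1u$ for all $j \geq 1$. Using (\ref{bar}) again, we see that if $\bar f$ is, up to sign, a power of $1-\eta$ times a monomial in $c^{\pm1}, c'^{\pm1}$, then
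\begin{equation} \label{invert}
u \in N_{-k}fu + N_1u \quad \hbox{ for } u \in \{x,z\}.
\end{equation}
This applies to $\Phi = q^{-1}-q'^{-1}$, for which $k=-1$ and $\bar\Phi = c^{-1}(1-\eta)$.

By (B1) we have the exact equations $\Phi(1-p)y = 0$ and $\Phi(1-p')(y+z) = 0$. Subtracting them,
\begin{equation} \label{key}
\Phi(1-p')z = \Phi(p'-p)y.
\end{equation}
So $\Phi z \in N_0y + N_0z$. By (\ref{invert}) and (\ref{absorb}) this gives the first of the relations
\begin{equation} \label{upper}
z \in N_1y, \qquad y \in N_0x, \qquad z \in N_1x.
\end{equation}
The second is Lemma \ref{square} applied to (B4), and the third follows from the other two.

It remains to show that $x \in N_{-1}z$. By (B1), (\ref{four}) and (\ref{upper}),
$$p^{-1}y \equiv q^{-1}y \equiv p'^{-1}y \pmod{N_0x}.$$
Put $h = (p^{-1}-c'^{-1})x$. By (B3) and (\ref{four}) we get
$$(p^{-1}-c'^{-1})y \equiv h, \quad \hbox{ and therefore } \quad (p'^{-1}-c'^{-1})y \equiv h \pmod{N_0x}.$$
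Multiplying these congruences by $c'p$ and $c'p'$ respectively gives
$$(c'-p)y \equiv c'ph, \qquad (c'-p')y \equiv c'p'h \pmod{N_2x}.$$
We subtract, apply $\Phi$ and use (\ref{key}):
$$\Phi(1-p')z \equiv fx \pmod{N_1x}, \quad \hbox{ where } f = \Phi\, c'(p-p')(p^{-1}-c'^{-1}).$$
Here $f$ has degree 0 and $\bar f = -\eta^{-2}(1-\eta)^3$. So (\ref{invert}) gives $x \in N_{-1}z + N_1x$, and $x \in N_{-1}z$ by (\ref{absorb}).

\medskip
b) We first show that $\mathcal{B}$ becomes trivial over $N(G_\Theta,\chi)$ if we add any one of the equations
\begin{equation} \label{five}
x=0, \qquad z=0, \qquad y=0, \qquad y+z=0, \qquad y-x=0.
\end{equation}
For the first two this follows from a). The next two imply $z=0$, because $z \in N_1y$. The last gives $\Phi(1-p)x=0$, so $\Phi x \in N_0x$, and then $x=0$ by (\ref{invert}) and (\ref{absorb}).

By Lemma \ref{open} these five systems are trivial over $N(G_\Theta,\psi)$ for $\psi$ close to $\chi$. If all big edges of $\Theta^0$ are dead for $\psi$, we apply a). Otherwise $R_e$ is a unit for one of these edges, so $\mathcal{B}$ implies one of the equations (\ref{five}). Then $\mathcal{B}$ is trivial and we take $T=T'=0$.

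\medskip
c) Write $\pi = t^\mu$ and define isometries $A$, $B$ by
$$A\eps = -\eps, \quad A\eps' = \eps', \qquad B\eps = \eps, \quad B\eps' = \eps'+\eps.$$
Let the vertices act by
$$p = q = \pi A, \qquad p' = q' = \pi B, \qquad c = r = -\pi, \qquad c' = r' = \pi.$$
Let the interior vertices of each of the seven paths act by the same scalar as its end $c$ or $c'$. The ends of each edge of $\Theta^0$ then commute, except for $pq'$ and $p'q$. For these two edges the Artin relation holds because $A^2=1$ and $ABA=B^{-1}$, so that $AB^{-1}$, $BA^{-1}$ and their conjugates are involutions. Put
$$x = \eps, \qquad y = \eps - \frac{1+\pi}{1-\pi}\,\eps', \qquad z = \frac{\pi}{(1-\pi)^2}\,\eps.$$
Then $(1-p)y = (1+\pi)(\eps-\eps')$ and, as $K$ has characteristic 3,
$$(1-p')(y+z) = \frac{1+2\pi^2}{1-\pi}\,\eps - (1+\pi)\eps' = (1+\pi)(\eps-\eps').$$
Both $A^{-1}$ and $B^{-1}$ send $\eps-\eps'$ to $-\eps-\eps'$. Hence (B1) holds.

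Along each of the first six paths all vertices act on $\eps$ by one and the same scalar, and $R_{rr'}$ acts as $3(1+\pi)=0$. This gives (B2). All vertices of the seventh path act on $\eps'$ by $\pi$, which gives (B3). Finally let $J$ be the involution with $Jy=-y$ and $J\eps'=\eps'$. It is a contraction and it fixes $x-y$. We let the copy of $\Lambda$ act as in Lemma \ref{square} b), and (B4) holds.
\end{proof}

\section{Operator systems}

An \textbf{operator system} with parameters $\tau_1, \ldots, \tau_d$ consists of a finite set of symbols, some pairs of distinct symbols being declared to commute, a finite set of unknowns, and finitely many equations of the forms
$$u' = Xu, \qquad u' = \tau_iu, \qquad \ell = 0.$$
Here $u,u'$ are unknowns, $X$ is a symbol and $\ell$ is an integer linear form in the unknowns. An \textbf{interpretation} in a ring assigns an element to each symbol, so that the declared pairs commute.

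We also allow integer linear equations among terms such as $X_1 \cdots X_k u$ and $\tau_iu$. These are abbreviations: one introduces a new unknown for each intermediate term. The new unknowns vanish whenever the old ones do.

\begin{lemma} \label{operator}
Let $U \subseteq \R^d_{>0}$ be an effectively open cone. There is an operator system with the following properties for every $\lambda \in \R^d_{>0}$.

a) Suppose $\lambda \in U$. Let $N$ be a Novikov ring, fix an interpretation in $N_0$, and let $T_i \in N_{\lambda_i}$ and $T_i' \in N_{-\lambda_i}$ commute with the elements assigned to all symbols. Read each equation $u'=\tau_iu$ as the pair of equations $u'=T_iu$, $u=T_i'u'$. Then every solution in an $N$-module is zero.

b) Suppose $\lambda \notin U$, and let $\tau_i \in K$ have valuation $\lambda_i$. Then there are a $K$-space $V$, an interpretation by contractions of $V$, and a non-zero solution in $V$.
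\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be as in (\ref{effective}). For each finite $D \subseteq \Z^d$ choose, computably, a vector $\alpha = \alpha(D) \in \Z^d_{\geq 0}$ with $\alpha + D \subseteq \Z^d_{\geq 0}$. Choose also a computable injection $(D,\gamma) \mapsto m(D,\gamma)$ into the positive integers.

Let $F$ be the free group on $g_1, \ldots, g_d, h, a$. For $\beta \in \Z^d_{\geq 0}$ put $\sigma^\beta = (g_1-1)^{\beta_1} \cdots (g_d-1)^{\beta_d}$, and define
$$\rho_D = \sigma^{\alpha(D)} - \sum_{\gamma \in D} (a-1)\,h^{m(D,\gamma)}\,\sigma^{\alpha(D)+\gamma} \in \Z F.$$
We shall impose the infinitely many equations $\rho_Du=0$, $D \in \mathcal{D}$, by finitely many.

Let $I$ be the left ideal of $\Z F$ generated by these $\rho_D$. Put $H = (\Z F/I) \rtimes F$ and let $b \in H$ be the element $1+I$ of the normal subgroup $\Z F/I$. The group $H$ is generated by $F$ and $b$. It is defined by the relations $[fbf^{-1},b]=1$ for $f \in F$, together with one relation for each $\rho_D$. These relations form a recursively enumerable set, so by Higman's theorem \cite{Hi} $H$ is a subgroup of a finitely presented group $Q$.

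Consider the alphabets $\Omega_F = \{g_i^{\pm1}, h^{\pm1}, a^{\pm1}\}$ and $\Omega_H = \Omega_F \cup \{b^{\pm1}\}$. Fix a finite monoid presentation of $Q$ on an alphabet $\Omega \supseteq \Omega_H$. Fix also a finite monoid presentation of $F$ on $\Omega_H$, in which $b^{\pm 1}$ represent $1$.

The symbols are $X_\omega$ and $Y_\omega$ for $\omega \in \Omega$, and $Z$, $Z_1$, $Z_2$. Each $X_\omega$ commutes with each $Y_{\omega'}$, and $Z$ commutes with $X_\omega$ for $\omega \in \Omega_H$. For a word $W = \omega_1 \cdots \omega_k$ put $X_W = X_{\omega_1} \cdots X_{\omega_k}$. The unknowns are $x,x',u,u'$, and the equations are:
\begin{enumerate}
\item[(O1)] $X_\omega x = Y_\omega x$ for $\omega \in \Omega_H$, and $X_Wx = X_{W'}x$ for the defining relations $W=W'$ of $F$;
\item[(O2)] $X_\omega x' = Y_\omega x'$ for $\omega \in \Omega$, and $X_Wx' = X_{W'}x'$ for the defining relations $W=W'$ of $Q$;
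\item[(O3)] $u = Zx$, $\ u' = Zx'$, $\ x = Z_1u$, $\ x' = Z_2u$;
\item[(O4)] $X_\omega u' = u'$ for $\omega \in \Omega_F$, and $X_bu' = u'+u$;
\item[(O5)] $X_{g_i}u - u = \tau_iu$ for $1 \leq i \leq d$.
\end{enumerate}
The two commuting families $X$ and $Y$ play the same role as the two factors in Mihailova's fibre product \cite{Mi}.

\medskip
a) Consider a solution. By (O2), $X_{\omega_1} \cdots X_{\omega_k}x' = Y_{\omega_k} \cdots Y_{\omega_1}x'$. Since the $Y$'s commute with the $X$'s, it follows that
$$X_{W_1}X_WX_{W_2}x' = X_{W_1}X_{W'}X_{W_2}x'$$
for every defining relation $W=W'$ of $Q$ and all words $W_1,W_2$. So $X_Wx'$ depends only on the image of $W$ in $Q$. In the same way, for $W$ a word in $\Omega_H$, the vector $X_Wx$ depends only on the image of $W$ in $F$. Applying $Z$, we see that for such words $X_Wu'$ depends only on the image in $H$, and $X_Wu$ only on the image in $F$.

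In particular the vectors $X_Wu$, for words $W$ in $\Omega_H$, span a cyclic $\Z F$-module $\Z Fu$, on which $X_b$ acts trivially. By (O4), for $f \in F$ written as a reduced word and for $\rho \in \Z F$,
$$X_{fbf^{-1}}(u' + \rho u) = u' + (\rho + f)u.$$
Write $\rho_D = \sum_i f_i - \sum_j f_j'$ with $f_i, f_j' \in F$. For $D \in \mathcal{D}$ the words $\prod_i f_ibf_i^{-1}$ and $\prod_j f_j'bf_j'^{-1}$ are equal in $H$. Applying both to $u'$ gives $\rho_Du=0$.

Let $S$ be any product of elements $X_{g_j}-1$. By (O5) and the assumption on $T_i$ and $T_i'$,
$$S(X_{g_i}-1)u = T_iSu, \qquad Su = T_i'S(X_{g_i}-1)u.$$
By induction $\sigma^\beta u \in N_{\lambda\cdot\beta}\,u$ and $u \in N_{-\lambda\cdot\beta}\,\sigma^\beta u$ for all $\beta \in \Z^d_{\geq 0}$. As $X_a, X_h \in N_0$, the equation $\rho_Du=0$ now gives
$$u \in \sum_{\gamma \in D} N_{\lambda\cdot\gamma}\,u.$$
Since $\lambda \in U$, we can choose $D \in \mathcal{D}$ so that all the $\lambda\cdot\gamma$ are positive. Then $u=0$ by (\ref{absorb}), and the other unknowns vanish by (O3).

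\medskip
b) For each $D \in \mathcal{D}$ choose $\gamma \in D$ with $\lambda\cdot\gamma \leq 0$, and put $\kappa_{m(D,\gamma)} = \tau_1^{-\gamma_1} \cdots \tau_d^{-\gamma_d}$. For all other $m \in \Z$ put $\kappa_m=0$. Then $\nu(\kappa_m) \geq 0$ for all $m$, and $\kappa_0=0$. So $F$ acts by isometries on $V_0 = K\langle \Z \rangle$ through
$$g_i\delta_m = (1+\tau_i)\delta_m, \qquad h\delta_m = \delta_{m+1}, \qquad a\delta_m = \delta_m + \kappa_m\delta_0.$$
Put $u=\delta_0$. Since $(a-1)h^mu = \kappa_mu$, we have $\rho_Du=0$ for all $D \in \mathcal{D}$.

Adjoin a new basis vector $u'$ and put $V_1 = V_0 \oplus Ku'$. Let $F$ fix $u'$, and let $\rho+I \in \Z F/I$ fix $V_0$ pointwise and send $u'$ to $u'+\rho u$. Since $Iu=0$, this defines an action of $H$ on $V_1$ by isometries. Now put
$$V = V_1 \oplus K\langle F \rangle \oplus K\langle Q \rangle,$$
and let $x$ and $x'$ be the basis vectors of the identity elements of $F$ and $Q$. We interpret the symbols as follows.

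On $K\langle Q \rangle$ the operators $X_\omega$ and $Y_\omega$ are left and right translation by $\omega$. On $K\langle F \rangle$ they are defined in the same way for $\omega \in \Omega_H$. On $V_1$ the operator $X_\omega$, $\omega \in \Omega_H$, is given by the action of $H$. In all remaining cases $X_\omega$ and $Y_\omega$ are zero on the summand in question.

The operator $Z$ is zero on $V_1$. It sends the basis vector of $f \in F$ in $K\langle F \rangle$ to $fu$. It sends the basis vector of $g \in Q$ in $K\langle Q \rangle$ to $gu'$ if $g \in H$, and to $0$ otherwise. Thus $Z$ is $H$-equivariant. Finally $Z_1$ and $Z_2$ send $u$ to $x$ and $x'$ respectively, and all other basis vectors to $0$.

These operators are contractions, the declared pairs commute, and (O1)--(O5) hold.
\end{proof}

\section{Proof of Theorem A} \label{proofA}

Take the operator system given by Lemma \ref{operator}. We build a graph $\Gamma_0$ from the following pieces: for each symbol $X$ a disjoint union $\Lambda_X$ of two copies of $\Lambda$, and for $1 \leq i \leq d$ a copy $\Theta_i$ of $\Theta$. If $X$ and $Y$ are declared to commute, join every vertex of $\Lambda_X$ to every vertex of $\Lambda_Y$. Join every vertex of $\Theta_i$ to every vertex outside $\Theta_i$. All the joining edges get label 2. A triangle with two big edges would lie in one piece, so $\Gamma_0$ is of FC type.

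We turn the operator system into a system $\mathcal{E}$ on $\Gamma_0$.
\begin{itemize}
\item The equations $\ell=0$ are kept.
\item For each equation $u'=Xu$ we take a new unknown $u''$. We replace the equation by $\mathcal{A}(u,u'')$ on the first square of $\Lambda_X$ and $\mathcal{A}(u'',u')$ on the second.
\item For each equation $u'=\tau_iu$ we take a new unknown $y$. We replace the equation by $\mathcal{B}(u,y,u')$ on $\Theta_i$.
\end{itemize}
Let $\Gamma$ be the graph that Proposition \ref{realise} associates with $\mathcal{E}$ and $n$, and put $G=G_\Gamma$.

Define $\chi_\lambda$ to be $\pm\lambda_i$ on the vertices of $\Theta_i$ and $\pm\lambda_1$ on the vertices of each $\Lambda_X$, according to their signs, and $\lambda_1$ on the vertices outside $\Gamma_0$. Then $\chi_\lambda = \sum \lambda_i\chi_i$ with linearly independent integral characters $\chi_i$. No vertex is dead and every big edge is dead, so a) follows from Proposition \ref{realise}. Part c) follows from a), b) and Theorem \ref{BRthm}. For b) we must show that $\mathcal{E}$ is trivial over $N = N(G,\chi_\lambda)$ exactly when $\lambda \in U$.

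\medskip
I. Suppose $\lambda \in U$. For a symbol $X$ let $T^{(1)}, T^{(2)} \in N_0$ be the elements given by Lemma \ref{square} a) for the two squares of $\Lambda_X$, and assign $T^{(2)}T^{(1)}$ to $X$. Let $T_i \in N_{\lambda_i}$ and $T_i' \in N_{-\lambda_i}$ be given by Lemma \ref{scale} a) for $\Theta_i$.

Each of these elements is supported in the subgroup generated by its own piece. So we have an interpretation in $N_0$, and $T_i$, $T_i'$ commute with it. By the two lemmas, a solution of $\mathcal{E}$ in an $N$-module restricts to a solution of the operator system in the sense of Lemma \ref{operator} a), and each new unknown is an $N$-multiple of an old one. Hence the solution is zero.

\medskip
II. Suppose $\lambda \notin U$. Put $\tau_i = t^{\lambda_i}(1-t^{\lambda_i})^{-2}$, and take the space $V$, the contractions and the non-zero solution given by Lemma \ref{operator} b). For each piece $\Pi$ of $\Gamma_0$ let $V_\Pi$ be a copy of $K\eps \oplus K\eps'$. With the product basis,
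$$\widetilde V = V \otimes \bigotimes_\Pi V_\Pi$$
is a $K$-space.

Let the group of $\Theta_i$ act on its own tensor factor as in Lemma \ref{scale} c), with $\mu=\lambda_i$. Let the two squares of $\Lambda_X$ act on $V \otimes V_{\Lambda_X}$ as in Lemma \ref{square} b), with $\mu=\lambda_1$ and with the involutions
\begin{align*}
J_1(v \otimes \eps) &= v \otimes (\eps+\eps'), & J_1(v \otimes \eps') &= -v \otimes \eps',\\
J_2(v \otimes \eps) &= -v \otimes \eps, & J_2(v \otimes \eps') &= v \otimes \eps' + Xv \otimes \eps.
\end{align*}
Both are contractions because $X$ is. We extend these actions to $\widetilde V$ by the identity on the other factors.

Different pieces use different factors $V_\Pi$. The vertices of $\Theta_i$ act by $2 \times 2$ matrices over $K$, and those of $\Lambda_X$ by $2 \times 2$ matrices over $K[X]$. So pieces that are joined in $\Gamma_0$ act by commuting operators. Let the vertices outside $\Gamma_0$ act by the scalar $t^{\lambda_1}$. We obtain an admissible action of $G$, and $\widetilde V$ is an $N$-module.

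If an unknown of the operator system has value $u \in V$, give it the value $u \otimes \eps \otimes \cdots \otimes \eps$. The equations $\ell=0$ hold. For an equation $u'=\tau_iu$, Lemma \ref{scale} c) provides a value of $y$ that satisfies $\mathcal{B}(u,y,u')$. For an equation $u'=Xu$ put $u'' = u \otimes \eps'$; here and below we display only the factors $V$ and $V_{\Lambda_X}$, all other entries being $\eps$. The involution $J_1$ negates $u \otimes \eps'$ and, in characteristic 3, fixes $u \otimes \eps - u \otimes \eps'$. Likewise $J_2$ negates $Xu \otimes \eps$ and fixes $u \otimes \eps' - Xu \otimes \eps$. By Lemma \ref{square} b), $\mathcal{A}(u,u'')$ and $\mathcal{A}(u'',u')$ hold.

Thus $\mathcal{E}$ has a non-zero solution in $\widetilde V$, which completes the proof. \qed

\section{Proofs of Proposition B and Corollaries C and D}

\subsection{Proof of Proposition B}

The argument is the chain homotopy criterion of \cite{BR}, read effectively. Fix a finite presentation of $G$ and a resolution $(\mathcal{F},\partial)$ of $\Z$ by finitely generated free $\Z G$-modules with bases. Call a \emph{certificate} a list of matrices $h_i : \mathcal{F}_i \to \mathcal{F}_{i+1}$ and $B_i : \mathcal{F}_i \to \mathcal{F}_i$, $0 \leq i \leq n$, whose entries are written as integer combinations of words, such that over $\Z G$
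$$\partial h_i + h_{i-1}\partial = 1 - B_i \qquad (h_{-1}=0).$$
Only finitely many matrices of $\partial$ are involved, and the true equalities in $\Z G$ can be enumerated. So the certificates form a recursively enumerable set. To a certificate attach the finite set $D$ of vectors $(\chi_1(g), \ldots, \chi_d(g))$, where $g$ runs over the words that occur in the $B_i$.

Let $N = N(G,\chi_\lambda)$. Suppose $\lambda$ is positive on such a set $D$, and let $x$ be a cycle of $N \otimes_{\Z G} \mathcal{F}$ in dimension $i \leq n$. The $B_i$ commute with $\partial$, so $x' = \sum_{k \geq 0} B_i^kx$ is a cycle, and $x = \partial h_ix'$. Hence $[\chi_\lambda] \in \Sigma^n(G,\Z)$ by Theorem \ref{Sikorav}.

Conversely, suppose the free complex $N \otimes_{\Z G} \mathcal{F}$ is exact in dimensions $\leq n$. Then there are matrices $h_i$ over $N$ that satisfy the displayed equations with $B_i=0$. Discarding their terms of large degree gives a certificate with $\lambda$ positive on $D$. So the set in question has the form (\ref{effective}). \qed

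\subsection{Proof of Corollary C}

We use the groups of Section \ref{proofA} with $d=2$. None of the characters below has a dead vertex. So for $n \geq 3$ they lie in $\Sigma^2(G)$ by Proposition \ref{realise}, and the homotopical statements follow from the homological ones.

a) Let $C$ be the middle thirds Cantor set in $[1,2]$. The cone $U = \{ \lambda \mid \lambda_2/\lambda_1 \notin C\}$ is effectively open. By Theorem A the arc formed by the points $[\chi_\lambda]$ meets $\Sigma^n(G,\Z)^c$ in a copy of $C$. A spherical polyhedron meets this arc in finitely many points and intervals.

b) Take $U = \{ \lambda \mid \lambda_2 \neq \sqrt2\,\lambda_1 \}$ and $\chi = \chi_{(1,\sqrt2)}$, so that $[\chi] \in \Sigma^n(G,\Z)^c$. Let $\psi$ be any discrete character of $G$ that is sufficiently close to $\chi$. It has the same signs as $\chi$ on all vertices. Let $\mu_i$ be the value of $\psi$ on the vertex $p$ of the copy of $\Theta^0$ in $\Theta_i$. The ratio $\mu_2/\mu_1$ is rational, so $(\mu_1,\mu_2) \in U$.

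Part I of the proof of Theorem A now applies to $N(G,\psi)$, with $(\mu_1,\mu_2)$ in place of $\lambda$ and with part b) of Lemma \ref{scale} in place of part a). So $\mathcal{E}$ is trivial over $N(G,\psi)$, and $[\psi] \in \Sigma^n(G,\Z)$ by Proposition \ref{realise}. Thus some neighbourhood of $[\chi]$ contains no discrete point of $\Sigma^n(G,\Z)^c$.

c) Take either of the two groups above. The strong $n$-link condition depends only on the dead vertices and the dead edges, so it holds for all $\chi_\lambda$ or for none. It implies membership in $\Sigma^n(G,\Z)$ by \cite{BCM}, and $U \neq \R^2_{>0}$, so it holds for none. But $[\chi_\lambda] \in \Sigma^n(G,\Z)$ for $\lambda \in U$. \qed

\subsection{Proof of Corollary D}

Apply the construction of Section \ref{proofA} to the effectively open cone
$$U = \bigcup_{k \in E} \{ \lambda \in \R^2_{>0} \mid (2k-1)\lambda_1 < 2\lambda_2 < (2k+1)\lambda_1 \}.$$
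Then $(1,k) \in U$ if and only if $k \in E$. The character $\chi_1+k\chi_2$ takes the value 1 on the positive vertices of $\Theta_1$, so it is onto $\Z$. The statements about its kernel follow from Theorem A, Theorem \ref{BRthm} and the symmetry of the invariants. For the last assertion take a non-recursive $E$. \qed

\section{Some examples} \label{final}

1) Let $\Gamma$ be the square $\Lambda$ together with its two diagonals, labelled 2, and let $\chi$ be the compatible character with values $\pm1$. This is the example of \cite{Ko} from which $\Lambda$ is taken. It is shown there that the induced character of $G_\Gamma/G_\Gamma''$ has finitely generated kernel, and the question is left open for $G_\Gamma$.

The case $a=0$ of Lemma \ref{square} a) is the non-commutative form of that computation. Although $\Gamma$ is not of FC type, the part of (\ref{salvetti}) in dimensions $\leq 2$ still computes $H_0$ and $H_1$. The map (\ref{rescale}) gives $H_0(G_\Gamma,N)=0$ and $H_1(G_\Gamma,N) \simeq N/\sum_e NR_e$, where $e$ runs over the four big edges. The generator $b$ of this module solves $\mathcal{A}(0,b)$, so $b=0$. Hence $\Ker(\chi)$ is finitely generated, although deleting the dead edges disconnects $\Gamma$.

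\medskip
2) Let $G$ be the group from the proof of Corollary C b), with $n=2$. For all positive integers $k,l$ the kernel of $k\chi_1+l\chi_2$ is of type $FP_2$, and yet $[\chi_1+\sqrt2\chi_2] \notin \Sigma^2(G,\Z)$. So the reduction to discrete characters, used in dimension one in \cite{AK} and \cite{Ko}, is not available in dimension two.

\medskip
3) Both big labels are needed in Theorem A for $n=2$. If all labels lie in $\{2,4\}$, or all lie in $\{2,6\}$, then the homological $\Sigma^2$-Conjecture holds by \cite{EM}.

\medskip
4) For $n=2$ our proof shows that $[\chi_\lambda] \notin \Sigma^2(G)$ when $\lambda \notin U$, but it does not decide whether $[\chi_\lambda] \in \Sigma^2(G)$ when $\lambda \in U$. The argument uses that the solutions of our systems lie in an abelian group. We do not know whether the homotopical invariant $\Sigma^2$ of an Artin group can fail to be polyhedral.

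\end{document}
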